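\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\mst}{mst}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\title{The Steiner ratio of every finite-dimensional normed space\\ is greater than one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Steiner ratio} $\rho(X)$ of a normed space $X$ is the infimum, over finite subsets of $X$, of the length of a shortest connecting network divided by the length of a minimum spanning tree. It is always at least $1/2$, and it is at least $2/3$ when $X$ is a plane.

We prove that the value $1/2$ never occurs in finite dimension: every $d$-dimensional normed space has $\rho(X)\ge \frac12+c\,d^{-2}2^{-d}$ with an absolute constant $c>0$. This follows from a description of all normed spaces, of any dimension, with Steiner ratio $1/2$. They are exactly the spaces that are not P-convex in the sense of Kottman.

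The finite-dimensional bound is optimal up to a factor of order $d$. Indeed, we show that $\rho(\ell_\infty^d)=\frac12+(1+o(1))\,d^{-1}2^{-d}$. The asymptotically extremal networks are ladders carrying stars whose sizes form a geometric progression.

Finally, we exhibit a renorming of Hilbert space whose Steiner ratio is greater than $1/2$, while its dual has Steiner ratio $1/2$.
\end{abstract}

\section{Introduction}

Given a finite set $\A$ in a normed space, the Steiner problem asks for a shortest network connecting $\A$, with extra vertices allowed. If extra vertices are forbidden, one gets a minimum spanning tree. The Steiner ratio measures how much the extra vertices can save.

The subject starts with the paper of Gilbert and Pollak~\cite{GP}. It contains Moore's observation that the Steiner ratio of any metric space is at least $1/2$. This bound is attained, for instance, by $\ell_\infty$, and Innami and Kim~\cite{IK} showed that it is attained by the hyperbolic plane.

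Better bounds are known for particular norms. Graham and Hwang~\cite{GH} obtained $1/\sqrt3$ for Euclidean spaces of all dimensions, and Du~\cite{Du} improved this to $0.615$. Hwang~\cite{Hw} proved that the rectilinear plane has Steiner ratio $2/3$. Gao, Du and Graham~\cite{GDG} showed that $2/3$ is a lower bound for every normed plane, as conjectured by Cieslik and by Du et al.~\cite{DGGLW}. Their theorem is the closest predecessor of our results.

In higher dimension even the following question seems to have remained open: \emph{can a finite-dimensional normed space have Steiner ratio $1/2$?} We know the question, and the expectation of a negative answer, from Cieslik's work on Banach--Minkowski spaces, see~\cite{Ci1,Ci2}. To our knowledge, for no $d\ge3$ was a bound better than Moore's available for all $d$-dimensional norms. In the other direction, the vertices of the cube give $\rho(\ell_\infty^d)\le 2^{d-1}/(2^d-1)$, which is the exact value for $d\le 2$.

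The difficulty is that the number of terminals is unbounded, so compactness of the unit ball does not apply directly. Nor is it enough to bound the degrees of a shortest network, as is done by Swanepoel~\cite{Sw}. Take a binary tree of depth $k$ whose edges of generation $i$ have length $2^{-i}$, with its intrinsic metric. All degrees are at most three and the total length is $k$, but a minimum spanning tree of the leaves has length greater than $2k-2$. So all scales must be treated together.

Our argument has parallels in the paper of Cherkashin, Paolini and Teplitskaya~\cite{CPT} on terminals in geometric progression on the sides of an angle. They cut a tree between consecutive scales, write its length by a telescoping (Maxwell) formula, and find that an optimal tree falls into blocks with five terminals each. Their trees are self-similar relatives of the ladders of Chung and Graham~\cite{CG}. We consider an arbitrary tree in an arbitrary norm: a telescoping formula gives the length, and at every scale the tree falls into blocks of bounded size. A self-similar ladder then shows that the resulting estimate is sharp. No statement of~\cite{CPT} is needed in the proofs.

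\paragraph{Our setup.}
Let $X\ne\{0\}$ be a real normed space with closed unit ball $B_X$. For a finite set $\A\subset X$ with $|\A|\ge2$, let $\smt(\A)$ be the infimum of the lengths of finite trees whose vertices are points of $X$ and include $\A$. Let $\mst(\A)$ be the least length of a tree with vertex set exactly $\A$. Put
\[
\rho(X)=\inf_{\A}\frac{\smt(\A)}{\mst(\A)}.
\]
For $0<\varepsilon\le1$ let $n(X,\varepsilon)$ be the supremum of the cardinalities of finite subsets of $B_X$ with all pairwise distances greater than $2-\varepsilon$. Clearly $n(X,\varepsilon)\ge2$. Following Kottman~\cite{Ko}, the space $X$ is called \emph{P-convex} if $n(X,\varepsilon)<\infty$ for some $\varepsilon$.

Our main result is the following.

\begin{theorem}\label{th:main}
Let $X$ be a normed space, $0<\varepsilon\le 1$ and $n(X,\varepsilon)\le n<\infty$. Then
\[
\rho(X)\ge\frac12+\frac{\varepsilon}{20\,n\ln(4n)}.
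\]
Moreover, $\rho(X)>1/2$ if and only if $X$ is P-convex.
\end{theorem}

Thus, in a normed space, if any family of networks has ratio tending to $1/2$, then some family of stars does. The binary trees above show that this fails for metric spaces. The theorem answers the question raised above.

\begin{corollary}\label{cor:finite}
Every $d$-dimensional normed space $X$ satisfies
\[
\rho(X)\ge\frac12+\frac1{14\,(d+2)^2\,2^d}.
\]
\end{corollary}

For polyhedral norms we can find the best constant in the leading term.

\begin{theorem}\label{th:cube}
There is an absolute constant $C$ such that the following statements hold.
\begin{itemize}
\item[(i)] If $B_X$ is a polytope with $m\ge4$ vertices, then
\[
\rho(X)\ge\frac12+\frac1{m\,(\log_2m+C\log_2\log_2m)}.
\]
\item[(ii)] For all sufficiently large $d$,
\[
\frac1{2^d\,(d+C\log_2d)}\le\rho(\ell_\infty^d)-\frac12\le\frac1{2^d\,(d-C\log_2d)}.
\]
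\end{itemize}
\end{theorem}

In particular, the vertices of the cube are far from extremal: they exceed $1/2$ by about $d/2$ times the optimal amount. Together with Corollary~\ref{cor:finite}, item~(ii) shows that the infimum of $\rho(X)-1/2$ over $d$-dimensional spaces lies between $c\,d^{-2}2^{-d}$ and $(1+o(1))\,d^{-1}2^{-d}$. We do not close this remaining factor of order $d$.

\begin{remark}
One has $n(\ell_\infty^d,1)=2^d$, since the unit ball is a union of $2^d$ cubes of diameter $1$. Hence the order $n\ln n$ in Theorem~\ref{th:main} cannot be improved.
\end{remark}

Du et al.~\cite{DGGLW} conjectured that a normed plane and its dual have the same Steiner ratio. Wan, Du and Graham~\cite{WDG} confirmed this for at most five terminals. The analogous statement in high dimension is false.

\begin{corollary}\label{cor:dual}
For $2\le d\le\infty$ let $Y_d$ be $\ell_2^d$ with the norm $\|y\|=\max\{\|y\|_\infty,\|y\|_2/\sqrt2\}$. Then
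\[
\rho(Y_d)>\frac12+\frac1{20000},\qquad \rho(Y_d^*)\le\frac12+\frac1{2d-2}.
\]
So $\rho(Y_d)\ne\rho(Y_d^*)$ for $d>10^4$, and $\rho(Y_\infty^*)=1/2<\rho(Y_\infty)$.
\end{corollary}

Two ingredients come from earlier work. Splitting a binary tree into disjoint paths that descend to leaves is a standard device for $k$-restricted Steiner trees~\cite{BD}. Gaining the same amount at each of logarithmically many dyadic scales is the mechanism behind the bounds for online Steiner trees~\cite{IW,AA}.

\paragraph{Structure of the paper.}
Section~\ref{sec:basics} fixes the notation and gives the length formula. In Section~\ref{sec:lemmas} we compare a network with a spanning tree and bound the size of a block. Theorems~\ref{th:main} and~\ref{th:cube} are proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}. Section~\ref{sec:dual} deals with dual spaces, and Section~\ref{sec:open} lists open questions. Routine proofs are postponed to the Appendix.

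\section{Notation and basics}\label{sec:basics}

\subsection{Binary networks}

A \emph{binary network} for $\A$ is a finite rooted tree $T$ together with a map from its vertices to $X$, such that every vertex which is not a leaf has exactly two children and the leaves are mapped bijectively onto $\A$. We use the same letter for a vertex and its image. Different vertices may have the same image, so edges of length zero are allowed.

\begin{lemma}\label{lm:binary}
The number $\smt(\A)$ is the infimum of the lengths of binary networks for $\A$.
\end{lemma}

Fix a binary network. Its root is $o$, and the set of its \emph{internal} (non-leaf) vertices is $I$. When we write $e=(u,v)$ for an edge, $u$ is a child of $v$, and we call $v$ the upper end of $e$. We put $|e|=\|u-v\|$ and $L=\sum_e|e|$. The path between vertices $u$ and $v$ is denoted by $[u,v]$ and its length by $D(u,v)$. Every vertex is considered to be below itself. Two distinct leaves \emph{meet} at their lowest common ancestor.

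\subsection{A length formula}

The \emph{height} of a vertex $v$ is
\[
h(v)=\min\{D(a,v): a\text{ is a leaf below }v\}.
\]
The \emph{slack} of an edge $e=(u,v)$ is
\[
\gamma_e=\tfrac12\bigl(h(u)+|e|-h(v)\bigr)\ge0.
\]
For $v\in I$ let $\gamma(v)$ be the sum of the slacks of the two edges with upper end $v$. At least one of these two slacks is zero. For a leaf $a$ below $v$ put $x(a,v)=\sum_{e\in[a,v]}\gamma_e$. Finally, let
\[
H=\sum_{v\in I}h(v),\qquad \Gamma=\sum_e\gamma_e=\sum_{v\in I}\gamma(v).
\]

\begin{lemma}[Length formula]\label{lm:length}
For every leaf $a$ below $v$ one has $D(a,v)=h(v)+2x(a,v)$. Moreover,
\[
L=H+h(o)+2\Gamma.
\]
\end{lemma}

\begin{proof}
Sum the identity $|e|=h(v)-h(u)+2\gamma_e$, first along $[a,v]$ and then over all edges. Leaves have height zero. Each internal vertex is an upper end twice and, except for the root, a lower end once.
\end{proof}

\subsection{Separated sets}

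The next two facts are well known. The second is the volume argument of Danzer and Gr\"unbaum~\cite{DG}.

\begin{lemma}\label{lm:star}
If $B_X$ contains $n\ge2$ points at pairwise distances at least $\delta>0$, then $\rho(X)\le\frac{n}{(n-1)\delta}$.
\end{lemma}

\begin{lemma}\label{lm:volume}
If $\dim X=d$, then $n\bigl(X,\frac2{d+1}\bigr)\le2^{d+1}$.
\end{lemma}

\subsection{An entropy function}

For $\alpha,\beta\ge0$ put
\[
\Lambda(\alpha,\beta)=\int_0^\alpha\log_2\Bigl(1+\frac\beta\mu\Bigr)\,d\mu
=(\alpha+\beta)\log_2(\alpha+\beta)-\alpha\log_2\alpha-\beta\log_2\beta,
\]
with $0\log_20=0$.

\begin{lemma}\label{lm:entropy}
The function $\Lambda$ is symmetric and non-decreasing in each variable. It satisfies $\Lambda(\alpha,0)=0$, $\Lambda(\alpha,\alpha)=2\alpha$,
\[
\sum_i\Lambda(\alpha_i,\beta_i)\le\Lambda\Bigl(\sum_i\alpha_i,\sum_i\beta_i\Bigr),
\qquad\text{and}\qquad
\Lambda(\alpha,\beta)\le\beta\log_2\bigl(\mathrm e\,(1+\alpha/\beta)\bigr)\quad\text{for }\beta>0.
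\]
\end{lemma}

\section{Preliminary lemmas}\label{sec:lemmas}

For $v\in I$ let $c(v)$ be the least distance in $X$ between two leaves that meet at $v$. Define the \emph{saving} at $v$ by
\[
s(v)=h(v)+\gamma(v)-\tfrac12c(v).
\]
Choose a nearest leaf below each child of $v$. The path between these two leaves has length $2h(v)+2\gamma(v)$, so $s(v)\ge0$. Put
\[
S=\sum_{v\in I}s(v),\qquad E=\Gamma+S+h(o).
\]

\begin{lemma}\label{lm:spanning}
The following statements hold for every binary network for $\A$.
\begin{itemize}
\item[(i)] $\mst(\A)\le2(L-E)$, and therefore $\dfrac L{\mst(\A)}\ge\dfrac12+\dfrac E{2L}$.
\item[(ii)] If two leaves $a$ and $b$ meet at $v$, then
\[
D(a,b)-\|a-b\|\le2\bigl(x(a,v)+x(b,v)+s(v)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For each $v\in I$ join a pair of leaves that realizes $c(v)$. By induction from the leaves, these segments form a spanning tree of $\A$. By Lemma~\ref{lm:length} its length is
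\[
\sum_{v\in I}c(v)=2(H+\Gamma-S)=2\bigl(L-h(o)-\Gamma-S\bigr)=2(L-E).
\]
Since $\mst(\A)>0$, we have $0\le E<L$, and $L/(L-E)\ge1+E/L$ gives~(i).

For~(ii), note that $D(a,b)=2h(v)+2x(a,v)+2x(b,v)$, while $\|a-b\|\ge c(v)\ge2h(v)-2s(v)$.
\end{proof}

Item~(i) contains Moore's bound. To improve that bound we have to estimate $L$ by a multiple of $E$.

Give each $v\in I$ the \emph{weight} $w(v)=\gamma(v)+s(v)$. The weight $w(U)$ of a set $U\subset I$ is the sum of the weights of its elements. The \emph{components} of $U$ are those of the subgraph of $T$ induced by $U$. Each component has a unique highest vertex, its \emph{top}.

\begin{lemma}[Cutting]\label{lm:cut}
For every $U\subset I$ and $\theta>0$ there is a set $Z\subset U$ such that $|Z|\le w(U)/\theta$ and every component of $U\setminus Z$ has weight less than $\theta$.
\end{lemma}

\begin{proof}
Start with $Z=\emptyset$ and visit the vertices of $U$, children before parents. On visiting $v$, let $U_v$ be the set of vertices $u$ below $v$ such that $[u,v]$ lies in $U$ and avoids the current set $Z$. Add $v$ to $Z$ if $w(U_v)\ge\theta$. The sets $U_v$ with $v\in Z$ are pairwise disjoint, which gives the bound on $|Z|$. A component of $U\setminus Z$ with top $v$ equals $U_v$, and $v$ was not added to $Z$.
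\end{proof}

The next lemma is where the linear structure enters. We translate the final parts of several paths to a common origin, and obtain a star.

\begin{lemma}[Blocks are small]\label{lm:block}
Let $r>0$ and $0<\varepsilon\le1$. Suppose that $\mathcal C\subset I$ is non-empty and connected, that $h(v)\ge r$ for all $v\in\mathcal C$, and that $w(\mathcal C)<\varepsilon r/2$. Then $|\mathcal C|+1\le n(X,\varepsilon)$.
\end{lemma}

\begin{proof}
Of the $2|\mathcal C|$ children of vertices of $\mathcal C$, exactly $|\mathcal C|+1$ lie outside $\mathcal C$. For each such child $u$ choose a leaf $a$ below $u$ with $D(a,u)=h(u)$, that is, with $x(a,u)=0$. The chosen leaves are distinct, and any two of them meet at a vertex of $\mathcal C$.

A chosen leaf $a$ satisfies $D(a,v)\ge h(v)\ge r$ for every $v\in\mathcal C$ above it. Walk from $a$ towards the root, along the straight segments representing the edges, and stop after length $r$. Call the point reached $a'$, and put
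\[
y_a=\frac{a-a'}r\in B_X.
\]
Let $a$ and $b$ be chosen leaves meeting at $v$. The points $a'$ and $b'$ lie on $[a,v]$ and $[b,v]$ respectively, so $\|a'-b'\|\le D(a,b)-2r$. Hence
\[
\|a-b\|\le r\|y_a-y_b\|+D(a,b)-2r.
\]
Every edge of $[a,b]$ with positive slack has its upper end in $\mathcal C$. Therefore Lemma~\ref{lm:spanning}(ii) gives
\[
r\bigl(2-\|y_a-y_b\|\bigr)\le D(a,b)-\|a-b\|\le2\bigl(x(a,v)+x(b,v)+s(v)\bigr)\le2w(\mathcal C)<\varepsilon r.
\]
So the $|\mathcal C|+1$ points $y_a$ are at pairwise distances greater than $2-\varepsilon$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof1}

\begin{lemma}\label{lm:LE}
If $n(X,\varepsilon)\le n$, then every binary network satisfies
\[
L\le\frac{10\,n\ln(4n)}\varepsilon\,E.
\]
\end{lemma}

\begin{proof}
Put $K=4n$. For $r>0$ consider the band
\[
U_r=\{v\in I: r\le h(v)<Kr\}.
\]
Apply Lemma~\ref{lm:cut} to $U_r$ with $\theta=\varepsilon r/2$, and call the resulting set $Z_r$. By Lemma~\ref{lm:block}, every component of $U_r\setminus Z_r$ has at most $n-1$ vertices.

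We count these components by their tops. A top is either the root, or its parent belongs to $Z_r$, or its parent has height at least $Kr$, or its parent has height less than $r$. Define
\begin{align*}
f_1(r)&=|\{v\in I:h(v)\ge Kr\}|,\\
f_2(r)&=|\{e=(u,v):h(v)<r\le h(u)\}|,
\end{align*}
and let $f_3(r)$ be $1$ if $r\le h(o)$ and $0$ otherwise. The number of components is at most $2|Z_r|+2f_1(r)+f_2(r)+f_3(r)$. Hence
\begin{equation}\label{eq:count}
|U_r|\le(2n-1)\,\frac{2w(U_r)}{\varepsilon r}+(n-1)\bigl(2f_1(r)+f_2(r)+f_3(r)\bigr).
\end{equation}

Now integrate over $r\in(0,\infty)$. A vertex $v$ belongs to $U_r$ exactly when $h(v)/K<r\le h(v)$, so
\[
\int_0^\infty|U_r|\,dr=\Bigl(1-\frac1K\Bigr)H,\qquad
\int_0^\infty\frac{w(U_r)}r\,dr\le(\Gamma+S)\ln K.
\]
Also $\int f_1=H/K$ and $\int f_3=h(o)$. For an edge $e=(u,v)$ one has $h(u)-h(v)=2\gamma_e-|e|\le2\gamma_e$, so $\int f_2\le2\Gamma$. Thus~\eqref{eq:count} yields
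\[
\Bigl(1-\frac{2n-1}K\Bigr)H\le\frac{4n\ln K}\varepsilon\,(\Gamma+S)+(n-1)\bigl(2\Gamma+h(o)\bigr).
\]
The coefficient of $H$ is greater than $1/2$. By Lemma~\ref{lm:length},
\[
L=H+2\Gamma+h(o)\le\frac{8n\ln K}\varepsilon\,(\Gamma+S)+(2n-1)\bigl(2\Gamma+h(o)\bigr)
\le\Bigl(\frac{8n\ln K}\varepsilon+4n\Bigr)E.
\]
Since $\ln K\ge\ln8>2$ and $\varepsilon\le1$, we have $4n\le2n\ln K/\varepsilon$, and the lemma follows.
\end{proof}

The inequality in Theorem~\ref{th:main} now follows from Lemmas~\ref{lm:binary}, \ref{lm:spanning}(i) and~\ref{lm:LE}. In particular, every P-convex space has $\rho(X)>1/2$. If $X$ is not P-convex, then Lemma~\ref{lm:star} gives $\rho(X)\le\frac n{(n-1)(2-\varepsilon)}$ for all $n$ and $\varepsilon$. Together with Moore's bound this means $\rho(X)=1/2$. The theorem is proved.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
By Lemma~\ref{lm:volume} we may take $\varepsilon=2/(d+1)$ and $n=2^{d+1}$. This gives
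\[
\rho(X)-\frac12\ge\frac1{20\ln2\cdot(d+1)(d+3)\,2^d}\ge\frac1{14\,(d+2)^2\,2^d}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:cube}}\label{sec:proof2}

\subsection{The lower bound}

Let $B_X$ be a polytope with $m$ vertices, and fix a binary network. For each edge $e=(u,v)$ write $u-v$ as a combination of the vertices of $B_X$ with non-negative coefficients whose sum is $|e|$. There is a vertex $z$ of $B_X$ whose coefficients $t_e\in[0,|e|]$ satisfy
\begin{equation}\label{eq:pigeon}
\sum_et_e\ge\frac Lm.
\end{equation}
For a leaf $a$ below $v$ put $t(a,v)=\sum_{e\in[a,v]}t_e$. Then $\|a-v-t(a,v)z\|\le D(a,v)-t(a,v)$. If $a$ and $b$ meet at $v$, it follows that
\[
\|a-b\|\le|t(a,v)-t(b,v)|+D(a,b)-t(a,v)-t(b,v)=D(a,b)-2\min\{t(a,v),t(b,v)\}.
\]
So Lemma~\ref{lm:spanning}(ii) gives
\begin{equation}\label{eq:overlap}
\min\{t(a,v),t(b,v)\}\le x(a,v)+x(b,v)+s(v).
\end{equation}

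To get the right constant we replace the counting of Section~\ref{sec:proof1} by a potential. For a vertex $v$ define
\begin{align*}
M(v)&=\max_a\bigl(t(a,v)-2x(a,v)\bigr),\\
q_v(\mu)&=\min\{x(a,v):t(a,v)-x(a,v)\ge\mu\}\qquad(\mu\le M(v)),\\
Q(v)&=\int_0^{M(v)}\log_2\Bigl(1+\frac{q_v(\mu)}\mu\Bigr)\,d\mu,
\end{align*}
where $a$ runs over the leaves below $v$. A leaf attaining $M(v)$ is admissible in the minimum, so $q_v$ is a well-defined bounded step function and $Q(v)$ is finite.

A nearest leaf has $x(a,v)=0$. Hence $M(v)\ge0$, and $q_v(\mu)=0$ for $\mu\le0$. Also $t(a,v)\le D(a,v)=h(v)+2x(a,v)$, so $M(v)\le h(v)$. Note that $Q\ge0$, and that $Q$ vanishes at the leaves.

For an edge $e=(u,v)$ define $M_e$, $q_e$ and $Q_e$ by the same formulas at $v$, but with $a$ running only over the leaves below $u$. The number $M_e$ may be negative, in which case we set $Q_e=0$. From the definitions,
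\begin{equation}\label{eq:edge}
M_e=M(u)+t_e-2\gamma_e\le M(v),\qquad q_e(\mu)=\gamma_e+q_u(\mu+\gamma_e-t_e)\quad(\mu\le M_e).
\end{equation}

\begin{lemma}\label{lm:edge}
For every edge $e=(u,v)$ one has $Q_e\le Q(u)+\Lambda(h(v),\gamma_e)$.
\end{lemma}

\begin{proof}
We may assume $M_e>0$. Let $0<\mu\le M_e$ and put $\mu'=\mu+\gamma_e-t_e$, so that $\mu'\le M(u)$. By~\eqref{eq:edge},
\[
1+\frac{q_e(\mu)}\mu=\Bigl(1+\frac{\gamma_e}\mu\Bigr)\Bigl(1+\frac{q_u(\mu')}{\mu+\gamma_e}\Bigr).
\]
The last factor equals $1$ if $\mu'\le0$, and is at most $1+q_u(\mu')/\mu'$ otherwise. Take logarithms, integrate in $\mu$, and use $M_e\le h(v)$.
\end{proof}

At each $v\in I$ name the two descending edges $e(v)$ and $f(v)$ in such a way that $M_{e(v)}\ge M_{f(v)}$. Then $M(v)=M_{e(v)}$. By induction, descending from any vertex $u$ along edges of the form $e(\cdot)$ leads to a leaf that attains $M(u)$. Let $b(v)$ be the leaf reached from $v$ by first taking $f(v)$ and then descending in this way. This leaf attains $M_{f(v)}$. Put
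\[
N(v)=\max\{M_{f(v)},0\},\qquad R(v)=x(b(v),v).
\]

\begin{lemma}\label{lm:merge}
For every $v\in I$,
\[
Q(v)\le Q_{e(v)}+Q_{f(v)}-2N(v)+2\Lambda\bigl(N(v),R(v)+s(v)\bigr).
\]
\end{lemma}

\begin{proof}
We omit $v$ from $e,f,b,N,R,s$. We have $q_v\le q_f$ on $(0,N]$ and $q_v\le q_e$ on $(N,M_e]$. Hence
\[
Q(v)\le Q_e+Q_f-\Phi,\qquad\text{where}\quad \Phi=\int_0^N\log_2\Bigl(1+\frac{q_e(\mu)}\mu\Bigr)\,d\mu.
\]
If $N=0$ we are done, so assume $N>0$. Then $t(b,v)=N+2R$.

Let $R+s<\mu\le N$, and let $a$ be a leaf attaining $q_e(\mu)$. The leaves $a$ and $b$ meet at $v$, and
\[
t(a,v)\ge\mu+x(a,v)>x(a,v)+R+s.
\]
So~\eqref{eq:overlap} forces $t(b,v)\le x(a,v)+R+s$. In particular $N\le q_e(\mu)+s$, and therefore
\[
1+\frac N\mu\le\Bigl(1+\frac{q_e(\mu)}\mu\Bigr)\Bigl(1+\frac s\mu\Bigr)\qquad\text{for }R+s<\mu\le N.
\]
Split the integral defining $\Lambda(N,N)$ at $\min\{R+s,N\}$. By Lemma~\ref{lm:entropy},
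\[
2N=\Lambda(N,N)\le\Lambda(R+s,N)+\Phi+\Lambda(N,s)\le\Phi+2\Lambda(N,R+s).\qedhere
\]
\end{proof}

We can now prove item~(i). The paths $[b(v),v]$ for $v\in I$, together with the path descending from $o$ along edges of the form $e(\cdot)$, partition the edges of $T$. Writing $N=\sum_{v\in I}N(v)$, we obtain
\begin{equation}\label{eq:paths}
\sum_{v\in I}R(v)\le\Gamma,\qquad
\sum_et_e-2\Gamma=\sum_{v\in I}M_{f(v)}+M(o)\le N+h(o).
\end{equation}
By~\eqref{eq:pigeon} this gives $L\le m(N+2E)$.

Next, insert Lemma~\ref{lm:edge} into Lemma~\ref{lm:merge} and sum over $v\in I$. The potentials telescope to $Q(o)\ge0$. Recall that at each $v$ at most one of the two descending edges has positive slack. Using Lemma~\ref{lm:entropy} and~\eqref{eq:paths}, we get
\[
2N\le\sum_{v\in I}\Lambda\bigl(h(v),\gamma(v)\bigr)+2\sum_{v\in I}\Lambda\bigl(N(v),R(v)+s(v)\bigr)
\le\Lambda(L,E)+2\Lambda(N,E).
\]
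By Lemmas~\ref{lm:volume} and~\ref{lm:LE} we have $E>0$. Put $\nu=N/E$. Then $1+L/E\le m(\nu+3)$, and the last bound of Lemma~\ref{lm:entropy} gives
\[
2\nu\le\log_2m+3\log_2\bigl(\mathrm e\,(\nu+3)\bigr).
\]
The last term is at most $\nu+O(1)$, so $\nu\le\log_2m+O(1)$. Substituting this back gives $2\nu+4\le\log_2m+C\log_2\log_2m$. Since $E/(2L)\ge1/\bigl(m(2\nu+4)\bigr)$, Lemmas~\ref{lm:binary} and~\ref{lm:spanning}(i) complete the proof of~(i). The lower bound in~(ii) is the case $m=2^d$.

\subsection{A self-similar ladder}

It remains to prove the upper bound in~(ii). In this subsection $X=\ell_\infty^d$ with $d$ large, $\one=(1,\dots,1)$, and $y(i)$ is the $i$-th coordinate of $y$. Put
\[
d_1=24\lceil\log_2d\rceil,\qquad d_2=d-d_1,\qquad k=d_2-\lceil\log_2(d_2+1)\rceil-3,\qquad r=2^k.
\]
Thus $k=d-O(\log d)$.

The ladder has an axis parallel to $\one$. A stem is attached at each integer point of the axis and ends in a star, see Figure~\ref{fig:ladder}. The stars come in $k$ sizes, called levels. The first $d_1$ coordinates will separate stars of different levels, and the last $d_2$ coordinates will separate stars of the same level.

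\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\draw[ultra thick,blue] (1,0)--(15,0);
\foreach \j/\q in {1/0,2/0.1,3/0,4/0.3,5/0,6/0.1,7/0,8/0.7,9/0,10/0.1,11/0,12/0.3,13/0,14/0.1,15/0}{
  \draw[thick,blue] (\j,0)--(\j,{2.2-\q});
  \node[below] at (\j,0) {\small $\j$};
  \foreach \t in {20,55,90,125,160}{
    \draw[blue] (\j,{2.2-\q})--++(\t:\q);
    \fill[red] (\j,{2.2-\q})++(\t:\q) circle (1.4pt);
  }
}
\end{tikzpicture}
\caption{A schematic picture of the ladder. In $\ell_\infty^d$ the stems point in different directions, and each non-degenerate star has almost $2^d$ leaves.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lm:code}
There are vectors $c_0,\dots,c_{k-1}\in\{\pm1\}^{d_1}$ and sets $G_0,\dots,G_{k-1}\subset\{\pm1\}^d$, each of size at least $(1-1/d)2^d$, with the following property. For all $p'<p$, all $\tau\in G_p$ and each sign $\eta\in\{\pm1\}$, there is an index $i\le d_1$ such that
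\[
c_p(i)=\tau(i)=\eta,\qquad c_{p'}(i)=-\eta.
\]
\end{lemma}

\begin{proof}
Choose the vectors $c_p$ independently and uniformly at random, and let $G_p$ consist of all $\tau$ that have the required property. Fix $p'<p$ and $\eta$, and take $\tau$ uniformly at random. Each index $i$ is suitable with probability $1/8$, independently of the others. As $(7/8)^6<1/2$, no index is suitable with probability $(7/8)^{d_1}\le d^{-4}$. So the expectation of $\sum_p(1-2^{-d}|G_p|)$ is at most $k^2d^{-4}\le1/d$, and some choice of the vectors works.
\end{proof}

The number of vectors in $\{\pm1\}^{d_2}$ with exactly $\lfloor d_2/2\rfloor$ positive entries is at least $2^{d_2}/(d_2+1)\ge8r$. Arrange $4r+1$ of them into a periodic sequence $(z_j)_{j\ge1}$. If $0<j'-j\le4r$, then $z_j$ and $z_{j'}$ are distinct and have equally many positive entries. So there is a coordinate in which $z_j$ equals $-1$ and $z_{j'}$ equals $+1$.

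Define the \emph{level} $p(j)$ of a positive integer $j$ as follows. If $j$ is an odd multiple of $2^p$ with $p<k$, then $p(j)=p$. If $2^k$ divides $j$, then $p(j)=0$. In both cases $2^{p(j)}$ divides $j$. Put
\[
\delta_j=2^{p(j)}-1<r,\qquad \sigma_j=(c_{p(j)},z_j)\in\{\pm1\}^d,
\]
\[
\A_j=\Bigl\{\,j\one+\Bigl(r-\frac{\delta_j}2\Bigr)\sigma_j+\frac{\delta_j}2\,\tau:\ \tau\in G_{p(j)}\Bigr\}.
\]
If $p(j)=0$, then $\A_j$ is a single point. Otherwise it consists of $|G_{p(j)}|$ points at pairwise distance $\delta_j$. The point $a\in\A_j$ corresponding to $\tau$ has coordinates
\begin{equation}\label{eq:coord}
a(i)=\begin{cases}j+r\,\sigma_j(i)&\text{if }\tau(i)=\sigma_j(i),\\ j+(r-\delta_j)\,\sigma_j(i)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lm:separated}
If $j<j'$, $a\in\A_j$ and $a'\in\A_{j'}$, then $\|a-a'\|_\infty\ge2r+1$.
\end{lemma}

\begin{proof}
If $j'-j>4r$, the claim follows from $\|a-j\one\|_\infty\le r$ and $\|a'-j'\one\|_\infty\le r$. So let $j'-j\le4r$. We use~\eqref{eq:coord} in three cases.

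Suppose $p(j)=p(j')$. Then $j'-j\ge2\delta_j+1$: this is trivial at level $0$, and at a level $p\ge1$ both numbers are odd multiples of $2^p$. Take a coordinate $i>d_1$ with $\sigma_j(i)=-1$ and $\sigma_{j'}(i)=1$. Then
\[
a'(i)-a(i)\ge j'-j+2r-2\delta_j\ge2r+1.
\]

Suppose $p(j)>p(j')$. Both $j$ and $j'$ are multiples of $2^{p(j')}$, so $j'-j\ge\delta_{j'}+1$. Apply Lemma~\ref{lm:code} with $\eta=-1$ to the vector $\tau$ corresponding to $a$. We get a coordinate with $a(i)=j-r$ and $a'(i)\ge j'+r-\delta_{j'}$, so $a'(i)-a(i)\ge2r+1$.

Suppose $p(j)<p(j')$. Now $j'-j\ge\delta_j+1$. Apply Lemma~\ref{lm:code} with $\eta=+1$ to the vector corresponding to $a'$. We get a coordinate with $a'(i)=j'+r$ and $a(i)\le j-r+\delta_j$, and the conclusion is the same.
\end{proof}

Let $J$ be a positive multiple of $2^k$, and put
\[
\A=\bigcup_{j=1}^J\A_j,\qquad W=\sum_{j=1}^J(|\A_j|-1)\,\delta_j.
\]
The ladder consists of the axis from $\one$ to $J\one$, the stems of length $r-\delta_j/2$, and the stars with edges of length $\delta_j/2$. It connects $\A$, so
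\[
\smt(\A)\le J-1+Jr+\frac W2.
\]
A spanning tree of $\A$ has at most $|\A_j|-1$ edges inside $\A_j$, and they have length $\delta_j<2r+1$. By Lemma~\ref{lm:separated} all its other edges have length at least $2r+1$. Hence
\[
\mst(\A)\ge W+(J-1)(2r+1).
\]
These two estimates give $2\smt(\A)-\mst(\A)\le J-1+2r$ and $\mst(\A)\ge W$, so
\[
\rho(\ell_\infty^d)-\frac12\le\frac{J-1+2r}{2W}.
\]
For $1\le p<k$ exactly $J/2^{p+1}$ of the positions have level $p$. Therefore
\[
\frac WJ\ge\Bigl(\Bigl(1-\frac1d\Bigr)2^d-1\Bigr)\sum_{p=1}^{k-1}\frac{2^p-1}{2^{p+1}}
\ge\Bigl(\Bigl(1-\frac1d\Bigr)2^d-1\Bigr)\frac{k-2}2.
\]
Letting $J\to\infty$ we obtain
\[
\rho(\ell_\infty^d)-\frac12\le\frac1{(k-2)\bigl((1-1/d)2^d-1\bigr)}=\frac1{2^d\,(d-O(\log d))},
\]
which finishes the proof of Theorem~\ref{th:cube}.

\section{Dual spaces}\label{sec:dual}

The space $Y_\infty$ is a classical renorming of $\ell_2$ due to James. It is known that P-convexity need not pass to the dual space, see~\cite{Ko,NS} for this circle of ideas. We verify directly what we need.

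\begin{proof}[Proof of Corollary~\ref{cor:dual}]
We claim that $n(Y_d,1/4)\le44$. Consider points of the unit ball of $Y_d$ at pairwise distances greater than $7/4$. Each of them satisfies $\|y\|_\infty\le1$ and $\|y\|_2^2\le2$. Colour a pair red if $\|y-y'\|_2^2>49/8$, and blue otherwise.

There is no red triangle. Indeed, the three squared Euclidean distances between $y_1,y_2,y_3$ add up to at most $3\sum\|y_i\|_2^2\le18<3\cdot49/8$.

Call a coordinate of $y$ \emph{large} if its absolute value exceeds $3/4$. Each point has at most three large coordinates. A blue pair has $\|y-y'\|_\infty>7/4$, so its two points have a common large coordinate with opposite signs. A random sequence of signs agrees with a given point on all its large coordinates with probability at least $1/8$. For the points of a blue clique these events are disjoint, so a blue clique has at most $8$ points.

By the Erd\H{o}s--Szekeres bound on Ramsey numbers, any red-blue colouring of the pairs of $\binom{10}2=45$ points contains a red triangle or a blue clique of size $9$. This proves the claim. Theorem~\ref{th:main} now gives
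\[
\rho(Y_d)-\frac12\ge\frac1{3520\ln176}>\frac1{20000}.
\]

The coordinate functionals lie in the unit ball of $Y_d^*$. The difference of the $i$-th and the $j$-th of them takes the value $2$ at the vector $e_i-e_j$, which has norm $1$ in $Y_d$. So they are at pairwise distance $2$, and Lemma~\ref{lm:star} gives the bound on $\rho(Y_d^*)$.
\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{The worst norm.}
Is $\rho(X)-1/2\ge c\,d^{-1}2^{-d}$ for every $d$-dimensional space? By Theorem~\ref{th:main} it would suffice to find, for each such $X$, some $\varepsilon\in(0,1]$ with $n(X,\varepsilon)\le C\varepsilon2^d$. Lemma~\ref{lm:volume} misses this by a factor of order $d$. One may also ask whether $\ell_\infty^d$ has the smallest Steiner ratio in its dimension, as it does in the plane.

\paragraph{Small dimensions.}
Our constants are poor for small $d$. For $d=2$ Corollary~\ref{cor:finite} is much weaker than the bound $2/3$ of~\cite{GDG}. What is the least Steiner ratio of a three-dimensional space? In which dimension does duality first change the Steiner ratio?

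\paragraph{Metric spaces.}
Apart from Lemma~\ref{lm:block}, the proof of Lemma~\ref{lm:LE} makes sense in every metric space. It would be interesting to have a usable description of the geodesic spaces with Steiner ratio $1/2$, covering both the normed spaces that are not P-convex and the hyperbolic plane.

\section*{Appendix: proofs of auxiliary and well-known results}

\begin{proof}[Proof of Lemma~\ref{lm:binary}]
The image of a binary network is a connected graph containing $\A$, so the length of the network is at least $\smt(\A)$. Conversely, take a tree containing $\A$. To each point of $\A$ attach a new leaf by an edge of length zero, and repeatedly delete all other leaves. Split each vertex of degree at least four into vertices of degree three, joined by edges of length zero. Replace each vertex of degree two and its two edges by a single edge. Finally, subdivide one edge at its midpoint and make the new vertex the root. None of these operations increases the length.
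\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:star}]
The star centred at the origin connects the $n$ points and has length at most $n$. Every spanning tree of these points has length at least $(n-1)\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:volume}]
Take points of $B_X$ at pairwise distances greater than $2d/(d+1)$. The balls of radius $d/(d+1)$ around them are disjoint and lie in $\frac{2d+1}{d+1}B_X$. Comparing volumes, the number of points is at most $(2+1/d)^d\le2^d\sqrt{\mathrm e}<2^{d+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:entropy}]
Symmetry, monotonicity and the two values are visible from the two expressions for $\Lambda$. One has $\Lambda(\alpha,\beta)=(\alpha+\beta)\,\varphi\bigl(\frac\alpha{\alpha+\beta}\bigr)$, where $\varphi$ is the binary entropy function. Since $\varphi$ is concave, Jensen's inequality gives the bound on the sum. Finally, for $\alpha,\beta>0$,
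\[
\Lambda(\alpha,\beta)=\beta\log_2\Bigl(1+\frac\alpha\beta\Bigr)+\alpha\log_2\Bigl(1+\frac\beta\alpha\Bigr),
\]
and the last term is at most $\beta\log_2\mathrm e$. The case $\alpha=0$ is trivial.
\end{proof}

\end{document}
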